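\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\begin{document}

\title[A short proof of the rising sun lemma]{A short proof of the
multidimensional ``rising sun'' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25}
\keywords{``Rising sun'' lemma, rectangles, level set}

\begin{abstract}
We prove the rising sun lemma of Korenovskyy, Lerner and Stokolos with no
covering or differentiation theorem, by cutting along the faces of
rectangles that approximate the level set.
\end{abstract}

\maketitle

F.~Riesz's ``rising sun'' lemma \cite{Riesz} encloses the set where a
function exceeds a given level in intervals on which its mean equals that
level. This equality has made it a source of sharp constants; see, for
example, \cite{Klemes}. Writing $f_I$ for the mean of $f$ over $I$, one can
state it as follows.

\medskip\noindent
{\bf Lemma (F. Riesz).} {\it If $f$ is integrable on a bounded interval
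$I_0$ and $f_{I_0}\le A$, then, up to a null set, $\{f>A\}$ is covered by
at most countably many disjoint intervals $I_j\subset I_0$ with
$f_{I_j}=A$.}
\medskip

For cubes in $\mathbb R^n$ the equality must be given up, and one has the
following instead \cite{CZ}.

\medskip\noindent
{\bf Lemma (Calder\'on--Zygmund).} {\it If $f\ge0$ is integrable on a cube
$Q_0$ and $f_{Q_0}\le A$, then, up to a null set, $\{f>A\}$ is covered by
at most countably many disjoint cubes $Q_j\subset Q_0$ with
$A<f_{Q_j}\le2^nA$.}
\medskip

Korenovskyy, Lerner and Stokolos \cite{KLS} discovered that the equality is
restored if one allows all \emph{rectangles} $\prod_{i=1}^n[a_i,b_i)$.
Their lemma has since been used to obtain dimension-free estimates
\cite{LPR,CPZ}. Its proof, like the usual proof of the Calder\'on--Zygmund
lemma, rests on an almost everywhere differentiation theorem. We show that
the intermediate value theorem and the approximation of a measurable set by
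finitely many rectangles are enough.

By a \emph{hyperplane} we always mean a set $\{x_i=c\}$, and its two
\emph{sides} are $\{x_i<c\}$ and $\{x_i\ge c\}$. From now on
$f_I=\mu(I)^{-1}\int_If\,d\mu$; this notation presupposes
$0<\mu(I)<\infty$.

\medskip\noindent
{\bf Lemma (Korenovskyy--Lerner--Stokolos).} {\it Let $\mu$ be a Borel
measure on a rectangle $I_0\subset\mathbb R^n$ which is absolutely
continuous or, more generally, vanishes on hyperplanes. If $f\in L^1(\mu)$
and $f_{I_0}\le A$, then there are at most countably many pairwise disjoint
rectangles $I_j\subset I_0$ such that $f_{I_j}=A$ for every $j$, and
$f\le A$ $\mu$-almost everywhere on $I_0\setminus\bigcup_{j\ge1}I_j$.}
\medskip

We precede the proof with some comments on its origins and its idea.

\medskip\noindent
{\it Remark 1.} Korenovskii \cite{Ko} had earlier obtained a weaker
multidimensional lemma, and \cite{KLS} traces the planar case to
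Besicovitch \cite[Lemma~1]{Bes}. The statement in \cite{KLS} concerns
absolutely continuous measures. Luque, P\'erez and Rela \cite{LPR} observed
that it suffices for $\mu$ to vanish on hyperplanes.

\medskip\noindent
{\it Remark 2.} The device of sliding a cut until one piece has mean $A$ is
taken from \cite{KLS}. There the cuts start at the midpoint of a longest
edge. One then checks that the unselected rectangles shrink to points and
are nested or disjoint, deduces the Vitali covering property, and applies
the differentiation theorem for the resulting basis. All of these steps
disappear below, because we let the set $\{f>A\}$ dictate the cuts. If this
set is a finite union of rectangles, we cut along their faces. Each
unselected piece then lies outside $\{f>A\}$ or inside it, and in the latter
case it is null, since its integral of $f-A$ is nonpositive. So finitely
many cuts suffice, and the pieces need not be small. The general case costs
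one more inequality.

\medskip\noindent
{\it Remark 3.} The only result we quote is the basic approximation property
of measures \cite[\S13, Theorem~D]{Hal}: {\it if $\lambda$ is a finite Borel
measure on $I_0$, $P\subset I_0$ is measurable and $\varepsilon>0$, then
$\lambda(P\triangle S)<\varepsilon$ for some finite union $S\subset I_0$ of
rectangles.} It holds because the sets that can be so approximated form a
$\sigma$-algebra containing the rectangles and the null sets.

\medskip\noindent
{\it Remark 4.} As lengths play no part, the proof also works word for word
for $I_0=[0,1)^{\mathbb N}$, with rectangles that restrict finitely many
coordinates and any finite Borel measure vanishing on hyperplanes.

\begin{proof}[Proof of the lemma]
Put $P=\{f>A\}$ and $\nu(S)=\int_S(f-A)\,d\mu$, so that $\nu(I_0)\le0$. By
Remark~3 with $d\lambda=|f-A|\,d\mu$, there are finite unions of rectangles
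$S_1,S_2,\ldots\subset I_0$ such that
\[
\int_{P\triangle S_m}|f-A|\,d\mu<\frac1m .
\]
Let $H_1,H_2,\dots$ be a sequence of hyperplanes that includes the
hyperplanes of all faces of all these rectangles.

A rectangle $J$ with $\nu(J)\le0$ is \emph{cut along} $H=\{x_i=c\}$ as
follows, empty pieces being ignored. If the parts of $J$ on the two sides of
$H$ both have $\nu\le0$, \emph{keep} both. Otherwise, say,
$\nu(J\cap\{x_i<c\})>0$; the other case is symmetric. The function
$t\mapsto\nu(J\cap\{x_i<t\})$ is continuous, since hyperplanes are null. It
is positive at $c$ and equals $\nu(J)\le0$ for large $t$, so it vanishes at
some $t>c$. \emph{Select} $I=J\cap\{x_i<t\}$ and \emph{keep} $J\setminus I$.
Here $\mu(I)>0$, because $I$ contains a set with $\nu>0$. Thus $f_I=A$ and
$\nu(J\setminus I)=\nu(J)$. In all cases, every kept rectangle has $\nu\le0$
and lies on one side of $H$.

Cut $I_0$ along $H_1$, then cut the kept rectangles along $H_2$, and so on.
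The selected rectangles form an at most countable disjoint family $\{I_j\}$
with $f_{I_j}=A$. The set $E=I_0\setminus\bigcup_{j\ge1}I_j$ is contained,
for every $k$, in the union $E_k$ of the finitely many disjoint rectangles
kept at step $k$.

Given $m$, take $k$ so large that $H_1,\dots,H_k$ include the hyperplanes of
all faces of the rectangles forming $S_m$. A rectangle kept at step $k$ lies
on one side of each of these hyperplanes, so it is either contained in $S_m$
or disjoint from $S_m$. Hence $S_m\cap E_k$ is a disjoint union of kept
rectangles, and $\nu(S_m\cap E_k)\le0$. Therefore
\[
\int_E(f-A)^+\,d\mu\le\nu(P\cap E_k)
\le\nu(S_m\cap E_k)+\int_{P\triangle S_m}|f-A|\,d\mu<\frac1m .
\]
Since $m$ is arbitrary, $f\le A$ $\mu$-almost everywhere on $E$.
\end{proof}

\end{document}
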